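\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newenvironment{claimproof}
  {\begin{proof}\renewcommand{\qedsymbol}{$\lrcorner$}}{\end{proof}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\mim}{mim}
\DeclareMathOperator{\cov}{cov}

\title{On a short proof that domination is tractable\\
for chordal graphs of small leafage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fomin, Golovach, and Raymond proved that \textsc{Dominating Set} can be solved
in time $2^{\Oh(\ell^2)}\cdot n^{\Oh(1)}$ on chordal graphs of leafage at
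most~$\ell$. In particular, the problem is fixed-parameter tractable on
$H$-graphs when $H$ is a tree. Galby, Marx, Schepper, Sharma, and Tale later
found a simpler algorithm that runs in time $2^{\Oh(\ell)}\cdot n^{\Oh(1)}$.

We obtain the latter bound from a single recurrence. The algorithm stores one
integer for each node of a clique tree and uses no reduction rules, and its
correctness proof takes about a page. We also give a short proof of the
theorem of Fomin et al.\ that $H$-graphs have mim-width at most
$\max\{1,2|E(H)|\}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

B\'ir\'o, Hujter, and Tuza~\cite{BHT} proposed to classify intersection graphs
by the shape of the space in which they are drawn. The connected subgraphs of
the subdivisions of a graph $H$ give rise to the \emph{$H$-graphs}. A single
edge yields the interval graphs, a cycle yields the circular-arc graphs, and
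all trees together yield the chordal graphs~\cite{Gavril}. The least number of
leaves of a tree in which a chordal graph can be represented is called its
\emph{leafage}~\cite{LMW}.

\textsc{Dominating Set} is easy on interval graphs and NP-hard on chordal
graphs, so one would like to know how its complexity grows with the tree.
Chaplick, T\"opfer, Voborn\'ik, and Zeman~\cite{CTVZ} showed that it is
fixed-parameter tractable (FPT) on $H$-graphs parameterized by the size of $H$
when $H$ is a star. Fomin, Golovach, and Raymond~\cite[Theorem~9]{FGR} extended
this to all trees, with running time $2^{\Oh(\ell^2)}\cdot n^{\Oh(1)}$ for
leafage~$\ell$. This is the main algorithm of their paper, and it is the
theorem that chiefly concerns us here. Its proof guesses which branching nodes
lie in the models of a solution, contracts parts of the tree, and solves a
labeled promise problem by dynamic programming.

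The simplest proof that we know of is due to Galby, Marx, Schepper, Sharma, and
Tale~\cite{GMSST}, who also lowered the running time to
$2^{\Oh(\ell)}\cdot n^{\Oh(1)}$. They pass to the red-blue version of the
problem and branch into $2^{\Oh(\ell)}$ restricted instances. In these, a model
contains at most one branching node, and the models through a branching node
all have the same color. The restricted instances are then solved by a greedy
procedure that calls \textsc{Set Cover} and \textsc{Hitting Set}. Thus both
proofs begin by rebuilding the instance so that its models become local. This
suggests the following question.
\begin{itemize}
\item Can the domination number be computed directly on the given tree?
\end{itemize}

We show that it can (Theorem~\ref{thm:ds}). For each node $t$ of a rooted
clique tree we compute just one number, the domination number of the graph
represented on the subtree rooted at~$t$. A solution for this subtree consists
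of solutions for some smaller subtrees, together with a solution of a
\textsc{Set Cover} instance with at most $2\ell$ elements. Moreover, the roots
of the smaller subtrees can be taken from a list of at most $4\ell$ nodes. The
proof treats all models alike, however many branching nodes they contain. The
running time matches that of~\cite{GMSST}, and the argument also covers their
red-blue version (Remark~\ref{rem:rb}). Table~\ref{tab:sum} compares the three
proofs.

Two ingredients come from earlier work. \textsc{Set Cover} on a universe of
size $\Oh(\ell)$ is a subroutine in~\cite{GMSST} and, for stars,
in~\cite{CTVZ}. The observation that reaching far along a path of the tree
saves at most one vertex is a form of an exchange argument used in~\cite{FGR}.
Our contribution is the decomposition in Lemma~\ref{lem:rec}, which makes the
rest of those proofs unnecessary.

\begin{table}[ht]
\centering\small
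\begin{tabular}{|l|p{4.6cm}|p{4.6cm}|l|}
\hline
Ref. & Changes to the instance & Computation & Time\\
\hline
\cite{FGR} & guessing, three rules, contractions &
two kinds of tables for a promise problem & $2^{\Oh(\ell^2)}n^{\Oh(1)}$\\
\hline
\cite{GMSST} & red-blue copies, branching to restricted instances &
greedy selection with \textsc{Set Cover} and \textsc{Hitting Set} &
$2^{\Oh(\ell)}n^{\Oh(1)}$\\
\hline
Theorem~\ref{thm:ds} & none & one recurrence with \textsc{Set Cover} &
$2^{\Oh(\ell)}n^{\Oh(1)}$\\
\hline
\end{tabular}
\caption{Algorithms for \textsc{Dominating Set} on chordal graphs of
leafage~$\ell$. All three start from the tree computed by Habib and
Stacho~\cite{HS}.}
\label{tab:sum}
\end{table}

The principal structural result of~\cite{FGR} is that $H$-graphs have bounded
mim-width, and it also has a short proof (Theorem~\ref{thm:mim}). As
in~\cite{FGR}, and in the work of Belmonte and Vatshelle~\cite{BV} on interval
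and circular-arc graphs, we sort the vertices by the position of their models.
We then bound induced matchings directly, instead of constructing
representatives of neighborhoods. When $H$ is a tree, a sharper bound was
obtained through thinness by Bonomo-Braberman et al.~\cite{BBKMP}.

\paragraph{Organization of the paper.}
We fix notation in Section~\ref{sec:def}. The mim-width bound is proved in
Section~\ref{sec:mim}, and the main theorem in Section~\ref{sec:ds}. These two
sections are independent of each other.

\section{Definitions}\label{sec:def}

\paragraph{Basics.}
Graphs are finite and have no loops, and $H$ may have parallel edges. We write
$|H|$ for the number of vertices of $H$ and $\|H\|$ for its number of edges.
The input graph $G$ has $n$ vertices. A vertex \emph{dominates} itself and its
neighbors, and $\gamma(G)$ is the least size of a set of vertices that together
dominate $V(G)$. Given $G$ and $k$, \textsc{Dominating Set} asks whether
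$\gamma(G)\le k$.

\paragraph{$H$-graphs.}
A \emph{representation} of $G$ on a graph $F$ assigns to each $v\in V(G)$ a
non-empty connected set $M_v\subseteq V(F)$, its \emph{model}, so that $u$
dominates $v$ exactly when $M_u\cap M_v\ne\emptyset$. We call the vertices of
$F$ \emph{nodes}. The graph $G$ is an \emph{$H$-graph} if it has a
representation on a subdivision $F$ of~$H$. In that case $P_e$ denotes the path
of $F$ that replaces the edge $e$ of~$H$.

\paragraph{Leafage.}
The \emph{leafage} of a chordal graph $G$ is the minimum number of leaves of a
tree on which $G$ has a representation. A \emph{clique tree} of $G$ is a tree
whose nodes are the maximal cliques of $G$, such that the sets
$M_v=\{K: v\in K\}$ form a representation. It has at most $n$ nodes, and each
of them lies in some model. Like~\cite{FGR,GMSST}, we obtain the tree from the
following result, which is the only external one that we need.

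\begin{theorem}[Habib and Stacho~\cite{HS}]\label{thm:hs}
Given a connected chordal graph $G$, one can construct in polynomial time a
clique tree of $G$ whose number of leaves equals the leafage of~$G$.
\end{theorem}

\paragraph{Rooted trees.}
Let $G$ be represented on a rooted tree $T$. We picture the root at the top,
count every node among its own ancestors, and call the childless nodes
\emph{leaves}. The \emph{top} of a vertex $v$ is the highest node of~$M_v$. For
a node $t$, let $T_t$ be the subtree rooted at $t$, and let $G_t$ be the
subgraph of $G$ induced by the vertices whose models meet~$T_t$.

A model that meets $T_t$ either contains $t$ or lies inside $T_t$. Hence the
sets $M_v\cap V(T_t)$ form a representation of $G_t$ on $T_t$. For this
representation, $(G_t)_c=G_c$ for every node $c$ of~$T_t$.

\section{\texorpdfstring{$H$}{H}-graphs have small mim-width}\label{sec:mim}

In this section we reprove \cite[Theorem~1]{FGR}. For $A\subseteq V(G)$, let
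$\mim(A)$ be the largest $m$ for which there are $a_1,\dots,a_m\in A$ and
$b_1,\dots,b_m\in V(G)\setminus A$ such that $a_i$ is adjacent to $b_j$ exactly
when $i=j$. An ordering of $V(G)$ defines a \emph{caterpillar decomposition},
whose cuts separate a prefix or a single vertex from the remaining vertices.
The \emph{mim-width} of the decomposition is the maximum of $\mim$ over these
cuts.

\begin{theorem}\label{thm:mim}
Given a graph $G$ with $n\ge2$ and a representation of $G$ on a subdivision $F$
of $H$, one can find in polynomial time a caterpillar decomposition of $G$ of
mim-width at most $\max\{1,2\|H\|\}$.
\end{theorem}

\begin{proof}
Direct each path $P_e$ arbitrarily. Order the nodes of $F$ by listing first the
isolated nodes, then the other nodes of $H$, and then the inner nodes of each
$P_e$ in the direction of the path. Sort the vertices of $G$ by
$f(v)=\min M_v$. A single vertex gives a cut with $\mim\le1$, so consider a
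prefix $A$, with $a_1,\dots,a_m$ and $b_1,\dots,b_m$ as above. Then
$f(a_i)\le f(b_j)$ for all $i,j$. Choose $x_i\in M_{a_i}\cap M_{b_i}$. For
$i\ne j$ we have $x_j\notin M_{a_i}$, so the nodes $x_i$ are distinct.

Suppose that one of them, say $x_1$, is isolated. For every $j$ the node
$f(a_j)\le x_1$ is then isolated, so $M_{a_j}=M_{b_j}=\{x_j\}$. This gives
$x_j\le x_1\le x_j$, and $m=1$.

Otherwise every $x_i$ lies on some $P_e$. Suppose that $x_1,x_2,x_3$ appear in
this order along the same path $P_e$. The connected set $M_{a_2}$ contains
$x_2$ and avoids $x_1$ and $x_3$, so it lies strictly between them on $P_e$.
Thus $f(a_2)>x_1\ge f(b_1)$, a contradiction. Each path therefore contains at
most two of the $x_i$, and $m\le2\|H\|$.
\end{proof}

\section{Dominating Set for chordal graphs of small leafage}\label{sec:ds}

In this section we prove the main theorem. We first express $\gamma(G)$ in
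terms of the numbers $\gamma(G_c)$ (Lemma~\ref{lem:rec}), and then evaluate
this expression from the leaves upwards. Until the end of the proof of the
lemma, $G$ is represented on a tree $T$ with root $r$ and at most $\ell$
leaves, and every node lies in some model.

\begin{definition}[segments]
A \emph{fork} is the root or a node with at least two children. The
\emph{segments} are the paths that remain when we delete from $T$ all edges
between forks and their children. The \emph{anchor} $a(y)$ of a node $y\ne r$
is the nearest fork strictly above $y$, and $a(r)=r$.
\end{definition}

One segment is $\{r\}$. Every other segment $S$ descends from a child of a fork
to a leaf or to a node with at least two children, and that first fork is the
anchor of all nodes of~$S$. So there are at most $1+\ell+(\ell-1)=2\ell$
segments. Note that if $s$ is the highest node of $S$ and $c\in S$, then
$T_s-T_c$ is the part of $S$ strictly above $c$, and contains no fork.

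\begin{definition}[marked nodes]\label{def:mark}
In each segment $S\ne\{r\}$ we \emph{mark} the highest node $s$. We also mark
the highest node $c\in S$ with $\gamma(G_c)=\gamma(G_s)-1$, if there is one.
\end{definition}

\begin{definition}[groups]
Let $C$ be a set of nodes. Take the vertices of $G$ that belong to no $G_c$
with $c\in C$, and partition them into \emph{groups} according to the segment
that contains their top. A set $X\subseteq V(G)$ \emph{completes} $C$ if every
group is dominated by a single vertex of~$X$. We let $\cov(C)$ be the minimum
size of such a set, or $+\infty$ if there is none.
\end{definition}

\begin{lemma}\label{lem:rec}
With the minimum taken over all sets $C$ of marked nodes,
\[
  \gamma(G)=\min_C\Big(\cov(C)+\sum_{c\in C}\gamma(G_c)\Big).
\]
\end{lemma}

\begin{proof}
A set that completes $C$, together with dominating sets of the graphs $G_c$ for
$c\in C$, dominates $G$. This proves the inequality ``$\le$''.

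For the converse, fix a minimum dominating set $D$. Call a node $y$
\emph{covered} if $y\in M_u$ for some $u\in D$, and \emph{anchored} if
$y,a(y)\in M_u$ for some $u\in D$. Every model contains a covered node, because
$D$ is dominating.

Let $C$ consist of the nodes that are covered but not anchored, and have no
proper ancestor of this kind. Note that $r\notin C$. Let $Z$ be the set of
nodes that lie in no $T_c$ with $c\in C$. It is closed under taking ancestors
and contains all proper ancestors of the nodes of~$C$. By the choice of $C$, a
covered node of $Z$ is anchored. Also, the parent of an anchored node $y\ne r$
is covered, as it lies on the path from $y$ to $a(y)$. Going up one node at a
time, we obtain that
\begin{equation}\label{eq:up}
  \text{all ancestors of a covered node of $Z$ are anchored.}
\end{equation}
Let $X$ be the set of those $u\in D$ whose model contains a fork that belongs
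to~$Z$.

\begin{claim}\label{cl:size}
$|X|+\sum_{c\in C}\gamma(G_c)\le|D|$.
\end{claim}

\begin{claimproof}
For $c\in C$, let $D_c=D\cap V(G_c)$. The model of a vertex of $G_c$ either
contains the covered node $c$ or lies inside $T_c$. In both cases it has a
covered node in $T_c$. Hence $D_c$ dominates $G_c$, and $\gamma(G_c)\le|D_c|$.

It remains to see that $X$ and the sets $D_c$ are pairwise disjoint. A model
that meets $T_c$ and contains a fork outside $T_c$ contains both $c$ and
$a(c)$. As $c$ is not anchored, $D_c\cap X=\emptyset$. A model that meets $T_c$
and $T_{c'}$, for distinct $c,c'\in C$, contains their lowest common ancestor,
which is a fork in $Z$. So $D_c\cap D_{c'}\subseteq D_c\cap X=\emptyset$.
\end{claimproof}

\begin{claim}\label{cl:complete}
$X$ completes $C$.
\end{claim}

\begin{claimproof}
In a given group, choose a vertex $v$ whose top $y$ is lowest. The model $M_v$
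lies in $Z$ and contains a covered node, so $y$ is anchored by~\eqref{eq:up}.
Take $u\in D$ with $y,a(y)\in M_u$. Since $a(y)$ is a fork in $Z$, we have
$u\in X$. The path from $a(y)$ to $y$ lies in $M_u$ and contains the tops of
all vertices of the group. Hence $u$ dominates the group.
\end{claimproof}

\begin{claim}\label{cl:mark}
Every $c\in C$ has a marked ancestor $c'$ with $\gamma(G_{c'})\le\gamma(G_c)$.
\end{claim}

\begin{claimproof}
Let $S$ be the segment of $c$ and let $s$ be its highest node. Among the
vertices whose models contain $s$, let $w$ be one whose model reaches lowest
in~$S$. An anchored node of $S$ lies in a common model with $s$, so $M_w$
contains all anchored nodes of~$S$.

We show that $w$ dominates every $v\in V(G_s)\setminus V(G_c)$. This is clear
if $s\in M_v$. Otherwise $M_v$ lies in $T_s-T_c$, and so in $S\cap Z$. It
contains a covered node, which is anchored by~\eqref{eq:up} and thus belongs
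to~$M_w$.

Consequently $\gamma(G_s)\le\gamma(G_c)+1$. If $\gamma(G_s)\le\gamma(G_c)$,
take $c'=s$. If not, then $\gamma(G_c)=\gamma(G_s)-1$, and we take for $c'$ the
second marked node of~$S$.
\end{claimproof}

Let $C'=\{c' : c\in C\}$. Since $V(G_c)\subseteq V(G_{c'})$, every group of
$C'$ is contained in a group of~$C$. So $X$ completes $C'$ by
Claim~\ref{cl:complete}, and Claims~\ref{cl:mark} and~\ref{cl:size} give
\[
  \cov(C')+\sum_{c'\in C'}\gamma(G_{c'})
  \le |X|+\sum_{c\in C}\gamma(G_c)\le|D|=\gamma(G).\qedhere
\]
\end{proof}

The main theorem follows by applying the lemma at every node.

\begin{theorem}\label{thm:ds}
On connected chordal graphs of leafage at most $\ell$, \textsc{Dominating Set}
has an algorithm with running time $2^{6\ell}\cdot n^{\Oh(1)}$. No
representation is required as part of the input.
\end{theorem}

\begin{proof}
We may assume $\ell\ge1$. Construct a clique tree $T$ by Theorem~\ref{thm:hs}
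and root it at any node~$r$. We compute $\gamma(G_t)$ for all nodes $t$,
children before parents, and finally compare $\gamma(G_r)=\gamma(G)$ with~$k$.

To process $t$, apply Lemma~\ref{lem:rec} to the representation of $G_t$ on
$T_t$, a tree with at most $\ell$ leaves. The marks and the sums involve only
the values $\gamma(G_c)$ for proper descendants $c$ of $t$, which are already
known. (If $t$ is a leaf, nothing is marked and $C=\emptyset$.) At most $4\ell$
nodes are marked, so there are at most $2^{4\ell}$ sets $C$ to try.

For each $C$, computing $\cov(C)$ is a \textsc{Set Cover} problem whose
elements are the at most $2\ell$ groups. We solve it by the usual dynamic
programming over subsets~\cite[Section~6.1]{Cygan}. Let $\mathcal U_v$ be the
family of groups dominated by the vertex $v$ of $G_t$. Put $g(\emptyset)=0$
and, for a non-empty family $\mathcal U$ of groups,
\[
  g(\mathcal U)=1+\min\{g(\mathcal U\setminus\mathcal U_v) :
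  v\in V(G_t),\ \mathcal U\cap\mathcal U_v\ne\emptyset\},
\]
where $\min\emptyset=+\infty$. Then $\cov(C)$ is the value of $g$ on the family
of all groups, and it is found in time $2^{2\ell}\cdot n^{\Oh(1)}$. As $T$ has
at most $n$ nodes, the total time is $2^{6\ell}\cdot n^{\Oh(1)}$.
\end{proof}

If $H$ is a tree, each component of an $H$-graph is chordal and has leafage at
most $|H|$. Adding up the domination numbers of the components gives the next
statement.

\begin{corollary}
For trees $H$, \textsc{Dominating Set} on $H$-graphs has an algorithm with
running time $2^{\Oh(|H|)}\cdot n^{\Oh(1)}$.
\end{corollary}

\begin{remark}\label{rem:rb}
In the red-blue version studied in~\cite{GMSST}, each vertex is red or blue,
and the blue vertices are to be dominated by as few red ones as possible. Read
$\gamma$ as this optimum, allowing the value $+\infty$. Form the groups from
blue vertices only, and use red vertices to complete~$C$. If $\gamma(G)$ is
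infinite, Lemma~\ref{lem:rec} follows from the inequality ``$\le$''. Otherwise
Claims~\ref{cl:size} and~\ref{cl:complete} keep their proofs, with $D$ red and
the vertices to be dominated blue.

The only further change concerns Definition~\ref{def:mark} and
Claim~\ref{cl:mark}. There, let $s$ be the highest node of $S$ that lies in a
red model, choose the second mark below $s$, and take $w$ red. A segment that
meets no red model receives no marks. This $s$ is an ancestor of every covered
node of $S$, and it lies in a common red model with every anchored node
of~$S$. So the proof of Claim~\ref{cl:mark} still applies, and
Theorem~\ref{thm:ds} holds for the red-blue version with the same running time.
\end{remark}

\end{document}
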